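\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\newsection}{\par\medskip\noindent\refstepcounter{subsection}{\large\bfseries\thesubsection}\ }
\newcommand{\stm}[1]{\par\medskip\noindent{\large\bfseries #1:}\ }
\newcommand{\Proof}{\par\medskip\noindent\underline{Proof:}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FC}{\mathcal C}
\newcommand{\FH}{\mathcal H}
\newcommand{\FR}{\mathcal R}
\newcommand{\FS}{\mathcal S}
\newcommand{\FT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE On the distribution of constant mean curvature tori\\[2mm]
and the scarcity of singular ones}
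\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\newsection
Tori of constant mean curvature (CMC) in $\R^3$ were classified by Pinkall and
Sterling~\cite{PS}, Hitchin~\cite{Hi} and Bobenko~\cite{Bo} in terms of
hyperelliptic curves. Dorfmeister and Haak~\cite{DH} arrived at the same curves by
dressing. They showed that a surface with periodic metric in the dressing orbit of
the cylinder is of finite type, and they constructed tori from every curve which
satisfies certain closing conditions. Their classification leaves two questions open.

The first is how many curves satisfy the closing conditions. There are such curves
of every genus $g\geq2$, by Ercolani, Kn\"orrer and Trubowitz~\cite{EKT} for even $g$
and by Jaggy~\cite{Ja} in general. Carberry and Schmidt~\cite{CS2} found a natural
set containing all of them and conjectured that it is their closure. They proved
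this for $g=2$, and for higher genus at points satisfying a condition on the local
dimension. Genus two is described completely in~\cite{CKKS}, and the analogous problem
in $S^3$ is solved in~\cite{CS1}. The recent papers~\cite{HOS,Og} still record the
closure in $\R^3$ as known only for $g=2$.

The second question is how many tori the construction misses. It produces only
tori for which certain rational functions $a^2,b^2,c^2$ have simple poles. The
others are called singular. Conjecture~5.11 of~\cite{DH} says that the poles are
generically simple, in line with an argument in the appendix of~\cite{Bo}.
Since the curves of tori form a countable set, one has to say what
``generically'' means. We will do so by counting.

In this paper we determine the closure for every genus, find the asymptotic number
of curves of tori, and show that singular tori have density zero. In genus two we
show that there are no singular tori at all.

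\newsection\label{results}
We fix $g\geq2$ and put $n=g+1$. Let $\FH_g$ be the manifold of $g$-element subsets
$\eta=\{\eta_1,\dots,\eta_g\}$ of the punctured open unit disk. To $\eta$ belongs the curve
\begin{equation}
\FC:\qquad \mu^2=\nu\prod_{j=1}^g(\nu-\eta_j)(1-\bar\eta_j\nu)
\end{equation}
of genus $g$. It carries normalized differentials of the second kind $\omega_q$,
$q\in\C$, which we recall in Section~\ref{curve}. We always rotate the spectral
parameter so that a torus closes up at $\nu=1$.

\stm{Definition}
$\FT_g\subset\FH_g$ is the set of curves which belong to CMC-tori.
$\FS_g\subset\FH_g$ is the set of curves on which all $\omega_q$ vanish over $\nu=1$.

\stm{Theorem A}{\em
For every $g\geq2$, the set $\FS_g$ is a real analytic submanifold of $\FH_g$ of
dimension $2g-2$, and it is the closure of $\FT_g$ in $\FH_g$.}

\medskip
The integers in the closing conditions of a torus form a lattice of rank two in
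$\Z^{g+1}$. We call its covolume the {\em height} of the torus (Section~\ref{closing}).
The height or area of a curve in $\FT_g$ is the least height or area of a torus
belonging to it, the mean curvature being fixed. Let $N(T)$ be the number of curves in
$\FT_g$ of height at most $T$. Let $N^{\rm sing}(T)$ be the number of pairs
(curve in $\FT_g$, period lattice) which belong to a singular torus of height at most $T$.

\stm{Theorem B}{\em
Let $g\geq2$.

1. There is a constant $0<c_g<\infty$ such that, as $T\to\infty$,
\[
N(T)\sim c_g\,T^{g+1},\qquad N^{\rm sing}(T)=o(T^{g+1}).
\]

2. Let $K\subset\FH_g$ be a compact semialgebraic set whose interior meets $\FS_g$. If
only curves in $K$ are counted, then with some $0<c_K<\infty$
\[
N(T)\sim c_K\,T^{g+1},\qquad N^{\rm sing}(T)=O(T^{g+6/7}).
\]
This remains true, with another constant $c_K$, if height is replaced by area.}

\stm{Theorem C}{\em
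No CMC-torus whose curve $\FC$ has genus two is singular. Moreover, for such a torus
there is no $\lambda\in\C^*\setminus S^1$ at which the monodromy of a finite cover
takes values in $\{\pm I\}$.}

\medskip
Theorem~A is the conjecture of Carberry and Schmidt on the closure, and Theorem~B
proves the conjecture of Dorfmeister and Haak in the sense of natural density. The
values of $\lambda$ in Theorem~C are those at which one could attach a closed bubbleton.
So the Wente tori and their covers have none. Whether a singular torus with $g\geq3$
exists is not decided here.

Chapter~2 collects the closing conditions and derives a necessary condition for a torus
to be singular. In Chapter~3 we vary the branchpoints. The key observation is that on
$\FS_g$ a degeneracy would make a polynomial of degree $2g-1$ vanish at $2g$ points.
This gives Theorem~A, and it shows that the extra closing condition of a singular torus is
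nonlinear. In Chapter~4 we turn this nonlinearity into Theorem~B. Chapter~5 contains the
proof of Theorem~C.

\section{Closing conditions}

We refer to \cite[Chapters 3--5]{DH} for the facts recalled in Sections~\ref{curve}
and~\ref{closing}.

\newsection\label{curve}
Let $P_0,P_\infty$ be the points of $\FC$ over $0,\infty$, and let $e_1,\dots,e_{2g}$ be the
other branchpoints $\eta_j,1/\bar\eta_j$. We have the involutions
\[
\iota(\nu,\mu)=(\nu,-\mu),\qquad \sigma(\nu,\mu)=(1/\bar\nu,\ \bar\mu/\bar\nu^{\,g+1}).
\]
``Odd'' always refers to $\iota$. The part $\FC^+$ of $\FC$ over the closed unit disk is bounded by
the fixed point set of $\sigma$. Let $s$ be the point over $\nu=1$ with $\mu>0$, and let
$\lambda=\sqrt\nu$ near $P_0$. An $a$-cycle is a homology class which $\sigma$ maps to its negative.

Let $V$ be the two-dimensional complex space of differentials
\begin{equation}\label{Vform}
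\omega=\frac{R(\nu)\,\dd\nu}{\nu\mu},\qquad \deg R\leq g+1,
\end{equation}
with vanishing $a$-periods. An element of $V$ is determined by its principal parts at
$P_0$ and $P_\infty$. For $q\in\C$, let $\omega_q\in V$ be the element with principal part
$\dd(q/\lambda)$ at $P_0$ and $\sigma^*\omega_q=-\overline{\omega_q}$. The $\omega_q$ make up a
real form $V_\R$ of $V$, and their periods are imaginary. Therefore
\[
h_q(x)=\tfrac12\Real\int_{\iota x}^x\omega_q
\]
is an odd harmonic function on $\FC^+\setminus\{P_0\}$ with $\dd h_q=\Real\omega_q$. It
vanishes on $\partial\FC^+$ and at $\eta_1,\dots,\eta_g$.

\newsection\label{periods}
Put $\eta_0=0$. For $j=0,\dots,g$ consider the loop which runs from $1$ along the straight
segment towards $\eta_j$, encircles $\eta_j$ and returns the same way. Other branchpoints on the
segment are passed on the left. Let $\gamma_j$ be its lift from $\iota s$ to $s$. These paths
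form a basis of $H_1(\FC^+,\{s,\iota s\};\Z)$. We set
\[
m(\theta)=\frac1{2\pi i}\Big(\int_{\gamma_0}\theta,\dots,\int_{\gamma_g}\theta\Big).
\]
Since $h_q(s)=0$, we have $m(\omega_q)\in\R^n$.

\stm{Lemma}{\em
Let $\theta$ be an odd meromorphic differential without residues, with poles only at
branchpoints, such that $\sigma^*\theta=-\bar\theta$ and $m(\theta)=0$. Then $\theta=\dd F$ for
an odd meromorphic function $F$ on $\FC$ with $F(s)=0$. In particular, $m$ is injective on $V_\R$.}

\Proof
On $\FC^+$ there is a primitive $F$ with $F(s)=F(\iota s)=0$, and it is odd. Each boundary
circle contains $s$ or $\iota s$, and $\theta$ is imaginary along it. So $F$ is imaginary on
$\partial\FC^+$ and extends to $\FC$ by reflection. For $\theta=\omega_q\neq0$ the function $F$
would have degree two. Since $g\geq2$, every such function is even.
\QED

We obtain the {\em period map}
\[
\Pi:\FS_g\to G,\qquad \Pi(\eta)=m(V_\R),
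\]
into the Grassmannian $G$ of planes in $\R^n$, which has dimension $2g-2$. It jumps when a
branchpoint crosses one of the segments. If we transport the paths continuously instead, we get
a real analytic {\em local period map}. The two differ by matrices in ${\rm GL}(n,\Z)$. Locally
only finitely many matrices occur, each on a semialgebraic set.

\newsection\label{closing}
Let $\Psi:\C\to\R^3$ be a CMC-torus with period lattice $\Per(\Psi)$. It arises from the
cylinder by dressing. By \cite[Theorems 3.7, 4.6]{DH}, the monodromy of its extended frame along
$q\in\Per(\Psi)$ is
\begin{equation}\label{chi}
\chi_q=\alpha_qI+\beta_q\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
\alpha_q^2-\beta_q^2=a^2+bc=1,
\end{equation}
and it is holomorphic in $\lambda\in\C^*$. Here $a^2,b^2,c^2$ are rational functions of
$\nu=\lambda^2$. They do not depend on $q$ and are finite at $0$, at $\infty$ and on $S^1$. The
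functions $\alpha_q$ and $\beta_q^2$ are holomorphic in $\nu\in\C^*$ and real on $S^1$. The
curve $\FC$ of $\Psi$ is branched at $0$, $\infty$ and the zeroes of odd order of $\beta_q^2$.
Thus $g$ is the geometric genus of the spectral curve. On $\FC$ we have
\[
\omega_q=\dd\log(\alpha_q+\beta_q)=\dd\beta_q/\alpha_q .
\]
We call $\Psi$ {\em singular} if one of $a^2,b^2,c^2$ has a multiple pole.

In our notation the classification \cite[Theorems 5.4, 5.10]{DH} reads as follows.

\stm{Theorem}{\em
If $\Psi$ is a CMC-torus with curve $\eta$ and $\Gamma=\Per(\Psi)$, then
\begin{equation}\label{cl}
\eta\in\FS_g\qquad\mbox{and}\qquad m(\omega_q)\in\Z^n\ \mbox{ for all } q\in\Gamma .
\end{equation}
Conversely, if $\eta$ and a lattice $\Gamma\subset\C$ satisfy \eqref{cl}, then there is a
CMC-torus with curve $\eta$ and $\Gamma\subset\Per(\Psi)$.}

\medskip
In \cite{DH} all periods of $\omega_q$ on $\FC$ are required to lie in $2\pi i\Z$. This follows
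from \eqref{cl}, because $\exp\int_s^x\omega_q$ is then single-valued on $\FC^+$ and unimodular
on the boundary, and so extends by reflection.

Hence $\eta\in\FT_g$ if and only if $\eta\in\FS_g$ and $\Pi(\eta)$ is a rational plane. The {\em height}
of $\Psi$ is the covolume of $\{m(\omega_q):q\in\Per(\Psi)\}$ in $\Pi(\eta)$. The height of
$\eta\in\FT_g$ is therefore the covolume of $\Pi(\eta)\cap\Z^n$.

\newsection\label{singular}
We call an interior point $x$ of $\FC^+$ a {\em resonance point} if it is not a branchpoint
and $h_q(x)=0$ for all $q\in\C$. We fix the path from $\iota x$ to $x$ which lies over the segment
from $\nu(x)$ to $1$, then the loop around $0$ from Section~\ref{periods}, then the segment back. Put
\[
\varphi_x(\omega)=\frac1{2\pi i}\int_{\iota x}^x\omega .
\]
At a resonance point, $\varphi_x$ is real on $V_\R$.

\stm{Lemma}{\em
Let $\Gamma\subset\Per(\Psi)$ be a lattice of rank two. Assume that $\Psi$ is singular, or that for
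some $\lambda\in\C^*\setminus S^1$ we have $\chi_q(\lambda)=\pm I$ for all $q\in\Gamma$. Then one of
the following holds:

a) all elements of $V$ vanish at one of the points $e_k$;

b) there is a resonance point $x$ with $\varphi_x(\omega_q)\in\Z$ for all $q\in\Gamma$.}

\Proof
Let $x$ lie over the multiple pole, respectively over $\lambda^2$. By \eqref{chi}, $\beta_q(x)=0$
for all $q\in\Gamma$.

Suppose that $x$ is not a branchpoint. Replacing $x$ by $\sigma x$ if necessary, we may assume
$x\in\FC^+$. The function $\alpha_q+\beta_q$ takes the same value $\pm1$ at $x$ and $\iota x$.
Since $\Gamma$ spans $\C$ over $\R$, this gives b).

Suppose that $x$ is a branchpoint. We claim that $\beta_q$ vanishes at least to second order in a
local coordinate at $x$. Under the first assumption this is clear. Under the second, note that
$a,b,c$ are odd near $x$, because $\beta_q$ is odd. By $a^2+bc=1$ one of them has a pole at $x$,
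while its product with $\beta_q$ vanishes. This proves the claim, and
$\omega_q=\dd\beta_q/\alpha_q$ gives a).
\QED

\newsection\label{birational}
The two differentials determine the curve, in the following sense.

\stm{Lemma}{\em
Let $\omega,\omega'$ be a basis of $V_\R$. Then $f=\omega'/\omega$ and $\hat f=\omega/\dd f$
generate the function field of $\FC$. The set of resonance points contains no smooth arc.}

\Proof
Let $\FC\to Y$ be the covering which corresponds to the subfield $\C(f,\hat f)$. Then $\omega$,
$\omega'$, and hence all elements of $V$, are pulled back from $Y$. A pole of order $r$ on $Y$
gives a pole of order $l(r-1)+1$ at every preimage, where $l$ is the ramification index. Some
element of $V$ has a double pole at $P_0$ and no other pole. So the fibre through $P_0$ is a single
unramified point, and the covering has degree one.

Along an arc of resonance points $\omega$ and $\omega'$ are imaginary, so $f$ is real and $\hat f$ is
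imaginary. Since $f\circ\sigma=\bar f$ and $\hat f\circ\sigma=-\overline{\hat f}$, the pair
$(f,\hat f)$ would take the same value at $x$ and at $\sigma x\neq x$ for infinitely many $x$.
This contradicts the first part.
\QED

\section{Deformations of the curve}

\newsection\label{variation}
For a point $x\in\FC$ with a local coordinate $z$, let $W_x$ be the differential with vanishing
$a$-periods whose only pole is at $x$, with principal part $z^{-2}\dd z$. The value of a differential
at $x$ means the coefficient of $\dd z$. At $e_k$ we take $z=\sqrt{\nu-e_k}$. We use the classical
fact~\cite{Fa} that $W_x(y)=W_y(x)$ is a symmetric bidifferential. Note that $W_{P_0},W_{P_\infty}$ is a
basis of $V$.

A tangent vector to $\FH_g$ is given by the velocities $\dot e_k$, and these identify the complexified
tangent space with $\C^{2g}$. Extend $\omega\in V$ to nearby curves with fixed principal parts, and let
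$\dot\omega$ be its derivative at fixed $\nu$. Near $e_k$ we have
$\omega=\dd(\omega(e_k)z+O(z^3))$ and $\dot z=-\dot e_k/(2z)$. Comparing principal parts and
$a$-periods we get Rauch's formula~\cite{Ra}
\begin{equation}\label{rauch}
\dot\omega=\frac12\sum_{k=1}^{2g}\dot e_k\,\omega(e_k)\,W_{e_k}.
\end{equation}

{}From now on let $\eta\in\FS_g$. The elements of $V$ then have the form
\begin{equation}\label{rform}
\omega=\frac{(\nu-1)\,r(\nu)\,\dd\nu}{\nu\mu},\qquad \deg r\leq g .
\end{equation}
Consider the odd differential $\theta_s=W_s-\iota^*W_s$. At each branchpoint $x$ we have
$\theta_s(x)=2W_x(s)$. Since all elements of $V$ vanish at $s$, it follows that $\theta_s$
{\em vanishes at $P_0$ and at $P_\infty$}. Therefore
\begin{equation}\label{uform}
\theta_s=\frac{\nu\,u(\nu)\,\dd\nu}{(\nu-1)^2\mu},\qquad \deg u\leq g-1,\quad u\neq0 .
\end{equation}

\stm{Proposition}{\em
$\FS_g$ is a closed real analytic submanifold of $\FH_g$ of codimension two. Its complexified
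conormal space consists of the covectors
\begin{equation}\label{conormal}
\sum_k\omega(e_k)\,\theta_s(e_k)\,\dd e_k,\qquad\omega\in V.
\end{equation}}

\Proof
$\FS_g$ is the zero set of the two real valued analytic functions $(\omega_1/\dd\nu)(s)$ and
$(\omega_i/\dd\nu)(s)$. By \eqref{rauch}, the differential of $\omega(s)$ is one quarter of
\eqref{conormal}. So it suffices to show that \eqref{conormal} is nonzero for $\omega\neq0$. If it
were zero, the nonzero polynomial $ru$, of degree at most $2g-1$, would vanish at the $2g$ points $e_k$.
\QED

\newsection\label{rigid}
The next proof uses the Whitham deformations of \cite{GS} and \cite[Section 4]{CS2}.

\stm{Proposition}{\em
The local period map is not constant along any smooth arc in $\FS_g$.}

\Proof
Suppose it is constant along $\eta(t)$. Choose a basis $\omega^1(t),\omega^2(t)$ of $V_\R$ with
$m(\omega^j(t))$ constant, and let $r_1,r_2$ be the polynomials in \eqref{rform}. By
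Lemma~\ref{periods}, $\dot\omega^j=\dd F_j$, where $F_j$ is odd, vanishes at $s$, and has at most simple
poles, located at the branchpoints. Since the arc stays in $\FS_g$, also $\dd F_j(s)=0$. Thus
$F_j=(\nu-1)^2p_j(\nu)/\mu$ with $\deg p_j\leq g-1$, and
\[
F_1\omega^2-F_2\omega^1=\frac{(\nu-1)^3(p_1r_2-p_2r_1)\,\dd\nu}{\nu\mu^2}.
\]
The principal part of $F_j$ at $e_k$ is $-\dot e_k\,\omega^j(e_k)/(2z)$, so the left side is
holomorphic at $e_k$. Hence $p_1r_2-p_2r_1$, of degree at most $2g-1$, vanishes at all $e_k$ and is
zero.

We conclude that $F_j=v\,\omega^j/\dd\nu$ with one function $v(t,\nu)$ for both $j$. Near a generic
point the flow of $-v\,\partial_\nu$ gives local biholomorphisms $\psi_t$ with
$\psi_t^*\omega^j(t)=\omega^j(0)$. By Lemma~\ref{birational} they extend to isomorphisms of the compact
curves. These preserve the set of poles $\{P_0,P_\infty\}$, so that $\nu\circ\psi_t=c_t\nu^{\pm1}$.
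The point $\psi_t^{-1}(s)$ is a zero of $\omega^1(0)$, which leaves finitely many possibilities for
$c_t$. Hence $\eta(t)$ takes finitely many values for small $t$ and is constant.
\QED

\noindent\underline{Proof of Theorem A:}\quad
$\FS_g$ is nonempty by \cite{Ja}. It is a closed submanifold of dimension $2g-2=\dim G$ by
Proposition~\ref{variation}. By the last proposition and the constant rank theorem, the local period
map is a local diffeomorphism on a dense open subset of $\FS_g$. Rational planes are dense in $G$, so
$\FT_g$ is dense in $\FS_g$ by Theorem~\ref{closing}.
\QED

\newsection\label{critical}
We call $\eta\in\FS_g$ {\em regular} if the local period map has invertible derivative at $\eta$.

\stm{Lemma}{\em
If $\eta$ is regular, then the polynomials $r$ in \eqref{rform}, regarded as binary forms of degree $g$,
have no common zero. In particular, case a) of Lemma~\ref{singular} does not occur.}

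\Proof
A common zero $\xi$ is different from $0$ and $\infty$, since $\omega_1$ has poles there. We exhibit a
nonzero complex tangent vector to $\FS_g$ in the kernel of the derivative.

If $\xi=e_k$, take the $k$-th unit vector. Then $\dot\omega=0$ for all $\omega\in V$ by \eqref{rauch}.

Otherwise put $v=\nu(\nu-1)/(\nu-\xi)$ and $\dot e_k=-v(e_k)\neq0$. For $\omega\in V$ the function
\[
F=\frac{v\,\omega}{\dd\nu}=\frac{(\nu-1)^2}{\mu}\cdot\frac{r}{\nu-\xi}
\]
vanishes to second order at $s$ and $\iota s$. It has at most simple poles, located at the branchpoints.
By \eqref{rauch}, $\dot\omega-\dd F$ is holomorphic at each $e_k$, so it lies in $V$. Thus
$\dot\omega(s)=0$ and $m(\dot\omega)\in m(V)$, as required.
\QED

\newsection\label{nonlinear}
If $\varphi_x$ were a fixed rational combination of the components of $m$ on some open set, then a
positive proportion of all lattices there would satisfy condition b) of Lemma~\ref{singular}. The
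following proposition excludes this.

\stm{Proposition}{\em
Let $U\subset\FS_g$ be a nonempty open set of regular points. Let $x(\eta)$ be a resonance point which
depends smoothly on $\eta\in U$, and let all paths vary continuously. Then there is no linear form
$\ell$ on $\R^n$ such that $\varphi_x=\ell\circ m$ on $V_\R$ for all $\eta\in U$.}

\Proof
Suppose that $L=\varphi_x-\ell\circ m$ vanishes on $V$ throughout $U$. Fix $\eta\in U$ and put
$\xi=\nu(x)$. Define the differential $\theta_L$ by $\theta_L(y)=L(W_y)$. It has simple poles with
nonzero residues at $x,\iota x$, at most simple poles at $s,\iota s$, and no other poles. It is odd,
because $\iota$ reverses each of our paths up to homology. Since $L$ vanishes on $V$, $\theta_L$ vanishes
at $P_0$ and $P_\infty$. Therefore
\[
\theta_L=\frac{\nu\,\tilde u(\nu)\,\dd\nu}{(\nu-1)(\nu-\xi)\mu},\qquad
\deg\tilde u\leq g-1,\quad\tilde u(\xi)\neq0 .
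\]
Choose $\omega\in V$, $\omega\neq0$, with $\omega(x)=0$. Its polynomial is $r=(\nu-\xi)r_0$ with
$\deg r_0\leq g-1$. We differentiate $L(\omega)=0$ along $\FS_g$. The motion of $x$ does not contribute,
because $\omega(x)=0$. So by \eqref{rauch} the covector $\sum\omega(e_k)\theta_L(e_k)\dd e_k$ is conormal to
$\FS_g$. By Proposition~\ref{variation} there is $\omega'\in V$, with polynomial $r'$, such that
\[
\omega(e_k)\theta_L(e_k)=\omega'(e_k)\theta_s(e_k),\qquad k=1,\dots,2g .
\]
This says that the two sides of
\begin{equation}\label{key}
(\nu-1)\,r_0\,\tilde u=r'u
\end{equation}
agree at all $e_k$. They have degree at most $2g-1$, so \eqref{key} holds identically. We read it as an
identity of binary forms of degree $2g-1$.

If $r'$ were a multiple of $r$, then \eqref{key} would give $\tilde u(\xi)=0$. So $\omega,\omega'$ is a
basis of $V$, and $r,r'$ are coprime by Lemma~\ref{critical}. Hence $r_0$ divides $u$. Both are forms of
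degree $g-1$, so up to a constant $r=(\nu-\xi)u$.

The map $\theta\mapsto\overline{\sigma^*\theta}$ preserves $V$ and the line spanned by $\theta_s$.
Therefore $(1-\bar\xi\nu)u$ is also the polynomial of an element of $V$. It is independent of $r$, since
$|\xi|<1$. So the form $u$, of degree $g-1\geq1$, divides all polynomials in \eqref{rform}. This
contradicts Lemma~\ref{critical}.
\QED

\section{Counting tori}

\newsection\label{definable}
The manifold $\FS_g$ is not compact, so we need a finiteness principle. ``Definable'' will mean definable
in the structure $\R_{\rm an,exp}$. This structure is o-minimal and has analytic cell
decomposition~\cite{DM}. In particular, the members of a definable family have a bounded number of
components, an infinite definable set contains a smooth arc, and bounded definable sets are Jordan
measurable. By~\cite{CLR}, an absolutely convergent integral of a semialgebraic function is a definable
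function of its parameters.

Let $\FR$ be the set of pairs $(\eta,x)$, where $\eta\in\FS_g$ and $x$ is a resonance point. We map it to
$G$ by $(\eta,x)\mapsto\Pi(\eta)$.

\stm{Lemma}{\em
The sets $\FS_g$, $\FR$ and the maps $\Pi$, $\varphi_x$ are definable. The fibres of $\FS_g\to G$ and
$\FR\to G$ are finite, and their cardinality is bounded in terms of $g$.}

\Proof
Every differential \eqref{Vform} is the sum of a multiple of $\dd(\mu/\nu)$ and a polynomial times
$\dd\nu/\mu$. Along our straight segments the branch of $\mu$ is semialgebraic in all variables, and
$1/\mu$ is integrable. So all our path integrals are definable in $\eta$, $R$ and $x$.

A differential \eqref{Vform} with $\sigma^*\omega=-\bar\omega$ lies in $V_\R$ if and only if $m(\omega)$
is real. Indeed, subtracting some $\omega_q$ makes it holomorphic. If $m(\omega)$ is real, then
$\Real\int_s^x\omega$ is a harmonic function on $\FC^+$ with boundary values zero, so it vanishes. Hence
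$V_\R$ is definable, and the first statement follows.

By Proposition~\ref{rigid} and Lemma~\ref{birational}, the fibres contain no smooth arcs. So they are
finite, and they are uniformly bounded by o-minimality.
\QED

The nonregular points of $\FS_g$ form a definable set of dimension less than $2g-2$. By cell decomposition
we can therefore choose a closed definable set $E\subset G$, $\dim E<\dim G$, which contains their image
and has the following property. The complement of $E$ is a finite disjoint union of definable open sets
$U$, over each of which $\FS_g$ and $\FR$ consist of finitely many analytic sections, with all paths
varying continuously.

For a section of $\FR$ over $U$ we define an analytic function on the open set of those
$(m_1,m_2)\in\R^{2n}$ which span a plane in $U$:
\begin{equation}\label{phidef}
\varphi(m_1,m_2)=\varphi_x(\omega),\qquad\mbox{where }\omega\in V_\R,\ m(\omega)=m_1 .
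\end{equation}

\stm{Corollary}{\em
None of the finitely many functions \eqref{phidef} is affine on a nonempty open set.}

\Proof
We have $\varphi(t_1m_1,t_2m_2)=t_1\varphi(m_1,m_2)$. So an affine $\varphi$ would have the form
$\ell(m_1)$, contrary to Proposition~\ref{nonlinear}.
\QED

\newsection\label{lattices}
In this section and the next, a lattice is a subgroup of $\Z^n$ of rank two. It has a reduced basis, i.e.,
one with $|m_1|\leq|m_2|$ and $|\langle m_1,m_2\rangle|\leq\frac12|m_1|^2$. Its covolume is comparable to
$|m_1||m_2|$. We sort the reduced bases of lattices of covolume at most $T$ into dyadic boxes
\begin{equation}\label{box}
A\leq|m_1|<2A,\qquad B\leq|m_2|<2B,\qquad 1\leq A\leq B,\quad AB=O(T).
\end{equation}
For given $m_1$, the vector $m_2$ lies in a slab of width $|m_1|$. So a box contains $O(A^{n+1}B^{n-1})$
reduced bases. Summing over $B$, and then over $A\leq Y$, we obtain
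\begin{equation}\label{cusp}
\#\{\mbox{lattices of covolume}\leq T\mbox{ with }|m_1|\leq Y\}=O(Y^2T^{n-1}).
\end{equation}

The following lemma is a version of a theorem of W.~M.~Schmidt~\cite{Sch}.

\stm{Lemma}{\em
Let $X\subset G$ be definable, and let $\kappa$ be a definable function on $X$ which lies between two
positive constants. The number of lattices which span a plane in $X$ and satisfy
$\kappa\cdot{\rm covolume}\leq T$ is
\[
\Big(C_n\int_X\kappa^{-n}+o(1)\Big)T^n .
\]
Here $0<C_n<\infty$, and $G$ carries its invariant measure. For primitive lattices the same holds with
$C_n/(\zeta(n)\zeta(n-1))$ in place of $C_n$.}

\Proof
The reduced bases in question with $|m_1|\geq\varepsilon\sqrt T$ are the integer points in the dilate by
$\sqrt T$ of a bounded Jordan measurable subset of $\R^{2n}$. Their number is $T^n$ times its volume, up to
$o(T^n)$. Apart from boundary cases, each lattice has four reduced bases. By \eqref{cusp} we may let
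$\varepsilon\to0$. The form of the constant follows from homogeneity and from invariance under
${\rm O}(n)$.

The sublattices of $\Z^2$ are counted by the Dirichlet series $\zeta(z)\zeta(z-1)$. Its reciprocal converges
absolutely at $z=n\geq3$, so inversion gives the last statement.
\QED

\newsection\label{jarnik}
We now use Jarn\'{\i}k's theorem~\cite{Jar}: a strictly convex arc of length $l\geq1$ contains $O(l^{2/3})$
integer points. Cutting a definable set into boundedly many good arcs is a device familiar from the work of
Bombieri, Pila and Wilkie~\cite{BP,PW}.

\stm{Proposition}{\em
Fix $M>0$. There are $O(T^{n-1/7})$ lattices of covolume at most $T$ which either span a plane in $E$, or
have a reduced basis such that one of the functions \eqref{phidef} satisfies
\[
\varphi(m_1,m_2)\in\Z,\qquad|\varphi(m_1,m_2)|\leq M|m_1| .
\]}

\Proof
We count in one box \eqref{box}. A fixed definable set of dimension less than $2n$ is a finite union of
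cells, each of which projects injectively to a coordinate hyperplane. So it has $O((AB)^n/A)$ integer points
in the box. This applies to the bases of planes in $E$. By Corollary~\ref{definable} it also applies to the
set where the Hessian of $\varphi$ vanishes.

At every other point, $\partial_y^2\varphi\neq0$ for some $y$ which is a standard unit vector or a sum of
two of them. Fix $y$. Put $l=A$ if $y$ has a nonzero $m_1$-component, and $l=B$ otherwise. The integer points
of the box lie on $O((AB)^n/l)$ segments of direction $y$ and length $O(l)$. On each segment, the
conditions $\partial_y^2\varphi\neq0$ and $|\varphi|\leq M|m_1|$ define a bounded number of intervals, by
o-minimality. Over each interval the graph of $\varphi$ is strictly convex or concave and has length $O(l)$.
So it contains $O(l^{2/3})$ integer points.

The box thus contributes $O((AB)^nA^{-1/3})$. We sum over $B$ and over $A\geq Y/2$, and we use \eqref{cusp}
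for the remaining lattices. The total is
\[
O(T^nY^{-1/3}+Y^2T^{n-1}).
\]
Now take $Y=T^{3/7}$.
\QED

\newsection
\underline{Proof of Theorem B:}\quad
By Theorem~\ref{closing}, $N(T)$ counts the primitive lattices of covolume at most $T$, each weighted with the
number of points of $\FS_g$ over its plane. Lemma~\ref{definable} and Lemma~\ref{lattices} give
$N(T)\sim c_gT^n$ with
\[
c_g=\frac{C_n}{\zeta(n)\zeta(n-1)}\int_G\#\,\Pi^{-1}(P)\,\dd P .
\]
The integrand is bounded. It is positive on an open set, by the proof of Theorem~A.

Consider the lattice of a singular torus. By Lemma~\ref{singular} and Lemma~\ref{critical}, either its plane
lies in $E$, or some function \eqref{phidef} is an integer at its reduced basis. Each lattice comes from a
bounded number of pairs (curve, period lattice). Let $X_M\subset G\setminus E$ be the definable set of planes
on which one of the linear forms $\varphi_x\circ m^{-1}$ has norm greater than $M$.
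Proposition~\ref{jarnik} and Lemma~\ref{lattices} give
\[
\limsup_{T\to\infty}T^{-n}N^{\rm sing}(T)\leq{\rm const}\cdot{\rm vol}(X_M),
\]
with a constant independent of $M$. There are only finitely many such linear forms on each plane. So the sets
$X_M$ decrease to the empty set as $M\to\infty$. This proves the first part.

Now let $\eta$ range over $K$. The asymptotic formula for $N(T)$ is obtained as before. We have
$|h_1|+|h_i|\to\infty$ at $P_0$, uniformly on $K$, so the resonance points stay away from $P_0$. The
decomposition used in the proof of Lemma~\ref{definable} then shows that
$|\varphi_x(\omega_q)|\leq{\rm const}\,|q|$. By Section~\ref{periods},
$|q|\leq{\rm const}\,|m(\omega_q)|$ on $K$. So a single $M$ serves for all $\eta\in K$, and
Proposition~\ref{jarnik} gives $N^{\rm sing}(T)=O(T^{n-1/7})$.

It remains to treat the area. Let $q_1,q_2$ generate $\Per(\Psi)$, and let $p_q$ be a local primitive of
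$\omega_q$. The area is proportional to the energy of the Gau\ss\ map. By Hitchin's formula
\cite[Theorem 13.17]{Hi} it is therefore a universal constant times
$|\Res_{P_0}p_{q_1}\omega_{q_2}|$. This residue is alternating and real bilinear in $q_1,q_2$. So the area
equals $\kappa(\eta)$ times the height, where $\kappa$ is definable.

To see that $\kappa$ lies between positive constants on $K$, it suffices to check that
$\Res_{P_0}p_1\omega_i$ never vanishes. The differential $W=\omega_1+i\omega_i\neq0$ is holomorphic on
$\FC^+$, and the residue equals $-iW(P_0)$. The function $h=h_1-ih_i$ vanishes on $\partial\FC^+$, has the
singular part $1/\lambda$, and satisfies $\bar\partial h=\frac12\overline W$. Stokes' theorem for $hW$ gives
\[
4\pi\,|W(P_0)|=\Big|\int_{\FC^+}\overline W\wedge W\Big|>0 .
\]
The bound for $N^{\rm sing}$ therefore carries over from height to area. The formula for $N$ follows from
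Lemma~\ref{lattices}, applied to each section of $\FS_g\cap K$ with the weight $\kappa$.
\QED

\section{Curves of genus two}

\newsection\label{good}
In this chapter $g=2$. We use two known results.

\medskip\noindent(i) For $g>0$, the quotient $f$ of two independent elements of $V_\R$ is a rational function
of $\nu$ of degree at least two. The winding number of $f:S^1\to\R\cup\{\infty\}$ has absolute value at most
$\deg f-2$ \cite[Theorem 3.2]{CS2}.

\medskip\noindent(ii) $\FS_2$ is connected. It contains the Wente curves, for which
$\eta_2=\bar\eta_1\notin\R$ \cite{CKKS}.

\medskip
Let $\eta\in\FS_2$. By (i), the quadratic polynomials $r$ in \eqref{rform} have no common zero, and $f$ has
degree two and winding number zero. So its two critical points lie on $S^1$. Let $Y$ be the hyperbolic
geodesic of the unit disk which joins them. It depends continuously on $\eta$.

\stm{Definition}
We call $\eta$ {\em separated} if $0,\eta_1,\eta_2$ lie strictly on one side of $Y$ and the point $1$ lies
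strictly on the other. We call it {\em weakly separated} if these points may also lie on the closure of $Y$.

\stm{Proposition}{\em
A weakly separated curve is separated and has no resonance point.}

\Proof
Choose a M\"obius coordinate $\zeta$ which maps the disk to the upper half-plane and $Y$ to the positive
imaginary axis. We can arrange that $\nu=1$ becomes $\zeta_s\in[-\infty,0]$ and that the points $\eta_j$,
$j=0,1,2$, become $\zeta_j$ with $\Real\zeta_j\geq0$. Then $V_\R$ is spanned by $\omega$ and $\zeta^2\omega$,
where
\[
\omega=\frac{i\,(\zeta-\zeta_s)\,\dd\zeta}{A_0^{3/2}A_1^{1/2}A_2^{1/2}},\qquad
A_j=(\zeta-\zeta_j)(\zeta-\bar\zeta_j).
\]
The factor $\zeta-\zeta_s$ is omitted if $\zeta_s=-\infty$. Since $f(P_0)$ is not real, $\Real\zeta_0>0$.

Fix $\rho>0$, $\rho\neq|\zeta_s|$, and put $\omega'=(\zeta^2-\rho^2)\omega$. Let $h$ and $h'$ be the harmonic
functions of Section~\ref{curve} which belong to $\omega$ and $\omega'$. On the half-plane they are defined up
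to a common sign. We estimate the number $Z$ of zeroes of $h'$ on $Y$ in two ways.

\medskip\noindent{\em Lower bound.}
The differential $\omega'$ has simple zeroes at the three boundary points $\rho,-\rho,\zeta_s$, and no zeroes
in the interior. So the zero set of $h'$ in the open half-plane is a one-dimensional manifold. It has exactly
one end at each of these three points and at each of $\zeta_0,\zeta_1,\zeta_2$. A closed component, or one with
both ends on the boundary, would cut off a region whose closure does not contain $\zeta_0$. There $|h'|$ would
be subharmonic with boundary values zero, which is impossible. So the zero set consists of three disjoint arcs
$J_0,J_1,J_2$, where $J_j$ joins $\zeta_j$ to the boundary.

Along these arcs $\omega'$ is imaginary and nonzero. Hence the derivative $\Real(\omega'/(\zeta^2-\rho^2))$ of
$h$ along an arc vanishes only where $\zeta^2$ is real, i.e., on $Y$. The function $h$ vanishes at both ends of
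$J_1$ and $J_2$ and at the boundary end of $J_0$. It also vanishes at every resonance point, and such a point
lies on one of the arcs. Rolle's theorem gives
\begin{equation}\label{lower}
Z\geq2,\qquad\mbox{and $Z\geq3$ if there is a resonance point or if $\zeta_1$ or $\zeta_2$ lies on $Y$.}
\end{equation}

\medskip\noindent{\em Upper bound.}
On $Y$ write $\zeta=it$ and $\omega=\psi(t)\,\dd t$. We continue the square roots to the left of any branchpoint
on $Y$. Then
\[
\frac{\dd h'}{\dd t}=-(t^2+\rho^2)\Real\psi(t).
\]
As $t$ runs from $0$ to $\infty$, the argument of each $A_j(it)$ decreases monotonically by $\pi$. It does so in
one jump if $\zeta_j\in Y$, and strictly otherwise. The argument of $it-\zeta_s$ increases by $\pi/2$ if
$-\infty<\zeta_s<0$. In this case $\arg\psi$ increases strictly, starting from a multiple of $\pi$, by
\[
\tfrac\pi2+\tfrac{3\pi}2+\tfrac\pi2+\tfrac\pi2=3\pi .
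\]
So $\Real\psi$ changes sign at most three times. If $\zeta_s\in\{0,-\infty\}$, then $\arg\psi$ starts from a
multiple of $\pi/2$ and increases by $5\pi/2$, so there are at most two sign changes. The function $h'$ tends to
zero at both ends of $Y$, and its derivative changes sign between any two zeroes. Hence
\begin{equation}\label{upper}
Z\leq2,\qquad\mbox{and $Z\leq1$ if $\zeta_s\in\{0,-\infty\}$.}
\end{equation}

The proposition follows by comparing \eqref{lower} with \eqref{upper}.
\QED

\newsection\label{wente}
We need one separated curve to start from.

\stm{Lemma}{\em The Wente curves are separated.}

\Proof
Put $w=\nu+1/\nu$ and $w_0=\eta_1+1/\eta_1=x_0+iy_0$, where we may assume $y_0>0$. Let
$A=(w-w_0)(w-\bar w_0)$. Conjugation of the coefficients of $R$ in \eqref{Vform} preserves $V_\R$. So $V$ has a
basis in which one polynomial $R$ is palindromic and the other antipalindromic. Both vanish at $1$, so they are
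$(\nu+1)(\nu-1)^2$ and $(\nu-1)(\nu^2-\delta\nu+1)$ with $\delta\in\R$. Up to constants the differentials are
\[
\frac{\sqrt{2-w}\;\dd w}{\sqrt A}\qquad\mbox{and}\qquad\frac{(w-\delta)\,\dd w}{\sqrt{w+2}\,\sqrt A}.
\]
Consider a path from $\bar w_0$ to $w_0$ which is symmetric to the real axis and crosses it once, in $(-2,2)$.
It lifts to one half of an $a$-cycle, so both integrals along it vanish.

If $x_0\leq2$, we can take the first integral along the vertical segment $w=x_0+it$, $|t|<y_0$. There $A>0$,
and $\Real\sqrt{2-w}>0$ for $t\neq0$, so the integral is not zero. Hence $x_0>2$.

The second integral can be taken along the vertical segment. Let $\vartheta=\arg(w+2)$, so that
$0<\vartheta<\pi/2$ for $t>0$. We get
\[
\int_0^{y_0}\frac{(x_0-\delta)\cos(\vartheta/2)+t\sin(\vartheta/2)}{|w+2|^{1/2}\sqrt{y_0^2-t^2}}\,\dd t=0 .
\]
Thus $\delta-x_0$ is a weighted mean of $t\tan(\vartheta/2)$. Since $\tan\vartheta=t/(x_0+2)$, this gives
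\begin{equation}\label{delta}
0<\delta-x_0<\frac{y_0^2}{x_0+2}.
\end{equation}

The critical points of $(\nu^2-\delta\nu+1)/(\nu^2-1)$ lie at $w=4/\delta\in(0,2)$. Since
$\big(\frac{1-\nu}{1+\nu}\big)^2=\frac{w-2}{w+2}$, the geodesic $Y$ is given by
$\big|\frac{w-2}{w+2}\big|=\frac{\delta-2}{\delta+2}$. This is the circle with diameter $[4/\delta,\delta]$ in
the $w$-plane. The point $w=2$, i.e., $\nu=1$, lies inside it, and $w=\infty$, i.e., $\nu=0$, lies outside.
By \eqref{delta} we have $(x_0-4/\delta)(\delta-x_0)<y_0^2$. So $w_0$ and $\bar w_0$ lie outside as well.
\QED

\noindent\underline{Proof of Theorem C:}\quad
The separated curves form an open subset of $\FS_2$, and the weakly separated ones form a closed subset. The
two sets coincide by Proposition~\ref{good} and are nonempty by Lemma~\ref{wente}. By (ii), every curve in
$\FS_2$ is separated, and so it has no resonance point. This excludes case b) of Lemma~\ref{singular}. Case a)
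is excluded by (i).
\QED

\newsection
Let us finally compare with earlier work and say what remains open.

Carberry and Schmidt~\cite{CS2} had reduced the density of $\FT_g$ to a statement about local dimensions. The
new point in Theorem~A is Proposition~\ref{variation}, which rests on the two extra zeroes of $\theta_s$. They
also conjecture that for $g>2$ there are curves on which the $\omega_q$ have common zeroes only off the unit
circle. Such curves do not belong to tori, and we have not discussed them.

A count of parameters, as in~\cite{Bo}, shows that the closing conditions of a singular torus are
overdetermined. It does not show that the additional conditions are independent of the others.
Proposition~\ref{nonlinear} supplies as much independence as the counting requires.

For $g\geq3$ our result is statistical. It bounds the number of singular tori of bounded height, but it does
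not exclude that a given curve carries a singular torus of very large height. By Lemma~\ref{singular}, a
singular torus over a regular curve gives a rational point on the graph of one of the functions
\eqref{phidef}. In view of Theorems~B and~C we expect that there are no singular CMC-tori in $\R^3$, but we
cannot prove this.

\end{document}
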